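\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\subs}[1]{\medskip\noindent{\large\bf #1}\hspace{0.15cm}}

\title{\bf Global Weierstra{\ss} type representation of timelike surfaces with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

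\begin{document}
\maketitle

\begin{abstract}
The Weierstra{\ss} type representation of timelike constant mean curvature surfaces breaks down where a certain loop leaves the big cell. We describe the set on which the surface blows up, for all smooth regular potentials and in cells of every order. For two complete null curves as data, we prove that no blow-up occurs if and only if their Weyl functions coincide. In particular, a global solution of the hyperbolic sinh-Gordon equation is determined by its values on one characteristic. We also show that every harmonic map from a simply connected Lorentz surface into $S^2_1$ has singularity free potentials.
\end{abstract}

\section*{Introduction}

The metric of a timelike surface of constant mean curvature (CMC) $H\neq0$ in Minkowski $3$-space $\mathbb E^3_1$ satisfies the nonlinear wave equation
$$
\omega_{xy}=\tfrac12H^2e^{\omega}-2Q(x)R(y)e^{-\omega},
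$$
which contains the hyperbolic sinh-Gordon, Liouville and cosh-Gordon equations. J.~Dorfmeister, J.~Inoguchi and M.~Toda \cite{DIT} constructed these surfaces, and their harmonic Gau{\ss} maps, from pairs of potentials depending on one variable each. Their method is a Lorentzian version of \cite{DPW}. For the sine-Gordon equation such a d'Alembert formula goes back to I.~M.~Krichever \cite{Kr}.

The representation \cite[Theorem 4.3]{DIT} is proved near the base point. Section 4.3 of that paper leaves two problems open: to describe the singular set, on which the loop group splitting fails, and to relate smooth surfaces to potentials without singularities.

The closest subsequent work is that of D.~Brander and M.~Svensson. In \cite{BS1} they solved the geometric Cauchy problem on an open set containing the initial curve, using smooth potentials read off from that curve. In \cite{BS2} they examined the surface at the four small cells $\mathcal P^{\pm1}_L,\mathcal P^{\pm2}_L$ and classified its generic finite singularities. They obtained density of the regular set for real analytic potentials. The restriction to the big cell is also present in the recent extension to anti-de Sitter space \cite{BG}. Singular lines of solutions of the Liouville and sinh-Gordon equations were studied by inverse scattering in \cite{PP}.

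In this paper we establish a global form of the representation. No analyticity, genericity or growth condition is imposed.

\begin{itemize}
\item Every harmonic map from a simply connected Lorentz surface into $S^2_1$ comes from a unique pair of everywhere smooth potentials in a certain normal form (Theorem \ref{free}).
\item Near a point of multiplicity $k$, the blow-up set is the union of the zero sets of $k$ monotone functions. We determine the limits of the time coordinate of the surface at all these points (Theorems \ref{structure} and \ref{blowup}). For normalized potentials, the blow-up set is where an explicit integral operator has the singular value $1$ (Proposition \ref{kernel}).
\item {\it The representation determined by two complete null curves is free of blow-up if and only if the two curves have the same Weyl functions} (Theorem \ref{main}). There is also an exact criterion on each finite rectangle (Theorem \ref{finite}).
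\end{itemize}

The basic observation is that the equations for the extended framing are canonical systems in the sense of L.~de Branges \cite{dB,Re}, whatever the Hopf differentials are. Section 4 applies V.~I.~Arnold's symplectic view of Sturm theory \cite{Ar} to the Grassmannian model of \cite{PS}. Lemma \ref{key} is modelled on the degenerate case of Nevanlinna--Pick interpolation.

The evolution of Weyl functions under integrable flows is due to L.~A.~Sakhnovich \cite{LS}. A.~L.~Sakhnovich \cite{AS1,AS2,AS3} used it to obtain uniqueness and nonexistence theorems for other equations, under boundedness or quasi-analyticity assumptions. The necessity of our criterion is an argument of that kind. The main work lies in the sufficiency.

Sections 1 and 2 contain the preliminaries on surfaces and loop groups. Singularity free potentials are constructed in Section 3. Section 4 treats the singular set, and Section 5 the global representation. Examples are given in Section 6.

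\section{Timelike surfaces and potentials}

\subs{1.1} As in \cite{DIT}, we identify $\mathbb E^3_1$ with $\mathfrak{sl}(2;\R)$ and put $G=\mathrm{SL}(2;\R)$,
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathbf k'=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
$$
Every vector has the form $JP$ with $P$ symmetric. Its time coordinate is $\frac12\tr P$. A nonzero vector $JP$ is future causal if and only if $P\ge0$, and is then null if and only if $P$ has rank one. We fix $H>0$. We reverse the coordinate $x$ of \cite{DIT}, so that both null directions point to the future and the metric is $-e^\omega dx\,dy$.

Unless stated otherwise, loops are holomorphic on $\C^*$ and real for real values of the parameter. Families of loops are smooth in all variables. We write $\Lambda^+G$ and $\Lambda^-G$ for the loops which are holomorphic at $0$ and at $\infty$ respectively. A loop is {\it twisted} if its diagonal part is even and its off-diagonal part is odd.

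A pair of potentials on a rectangle $I'\times I''$ consists of twisted forms
$$
\xi'=\sum_{j\le1}\xi'_j(x)\lambda^j\,dx,\qquad \xi''=\sum_{j\ge-1}\xi''_j(y)\lambda^j\,dy .
$$
Let $\Psi'(x)$, $\Psi''(y)$ be twisted solutions of $d\Psi'=\Psi'\xi'$, $d\Psi''=\Psi''\xi''$, with any initial values. By \cite[Theorem 4.3]{DIT}, wherever there is a twisted splitting
\begin{equation}\label{split}
\Psi=\Psi'L_-=\Psi''L_+,\qquad L_\pm\in\Lambda^\pm G,
\end{equation}
$\Psi$ is an extended framing and $\mathrm{Ad}(\Psi)\mathbf k'$ is harmonic. Let $\mathcal S$ be the set on which (\ref{split}) fails.

The potentials are {\it regular} if the $(1,2)$-entry of $\xi'_1$ and the $(2,1)$-entry of $\xi''_{-1}$ do not vanish. This is the condition for the Sym formula to give an immersion. After orienting $I'$ and $I''$, we can then write
\begin{equation}\label{leading}
\xi'_1=\begin{pmatrix}0&Hf/2\\-Q/f&0\end{pmatrix},\qquad
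\xi''_{-1}=\begin{pmatrix}0&-R/g\\Hg/2&0\end{pmatrix},\qquad f,g>0 .
\end{equation}
The Hopf differentials $Q(x)$, $R(y)$ are arbitrary smooth functions. The potentials are {\it normalized} if they have no other terms and $\Psi'(0)=\Psi''(0)=\mathbf 1$. In this case \cite[Theorem 5.2]{DIT} gives
\begin{equation}\label{fg}
f(x)=e^{\omega(x,0)-\omega(0,0)/2},\qquad g(y)=e^{\omega(0,y)-\omega(0,0)/2}.
\end{equation}

\subs{1.2} It is convenient to work with untwisted loops in a parameter $z$.

\begin{Definition}
A {\it pair} consists of families of loops $X(x)$, $Y(y)$ in $G$ with
$$
X^{-1}X_x=-zJP(x)+O(1)\ \ (z\to\infty),\qquad
Y^{-1}Y_y=z^{-1}JS(y)+O(1)\ \ (z\to0),
$$
where $P$ and $S$ are symmetric. The pair is {\it causal} if $P\geq 0$ and $S\ge0$.
\end{Definition}

Regular potentials define three pairs $X=D\Psi'D^{-1}$, $Y=D\Psi''D^{-1}$:
$$
\begin{array}{lllll}
\mathrm{(a)}& z=\lambda^2,& D=\diag(\lambda,1),& P=\diag(0,Hf/2),& S=\diag(Hg/2,0);\\
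\mathrm{(b)}& z=\lambda^2,& D=\diag(1,\lambda),& P=\diag(Q/f,0),& S=\diag(0,R/g);\\
\mathrm{(c)}& z=\lambda,& D=\mathbf 1,& P=\diag(Q/f,Hf/2),& S=\diag(Hg/2,R/g).
\end{array}
$$
The pair (a) is always causal. The pairs (b) and (c) are causal if $Q,R\ge0$.

\section{Loop groups}

\subs{2.1} By the Birkhoff decomposition (\cite[Chapter 8]{PS}, \cite[Theorem 2.2]{DIT}),
\begin{equation}\label{birk}
X(x)^{-1}Y(y)=g_-\diag(z^k,z^{-k})\,g_+,\qquad g_\pm\in\Lambda^\pm G,
\end{equation}
with a unique integer $k=k(x,y)\ge0$, which we call the {\it multiplicity}. A point is {\it regular} if $k=0$, and {\it singular} otherwise. The regular set is open. On it the factors are unique and smooth, once $g_-(\infty)=\mathbf 1$ is imposed.

Let $\cH$ be the Hilbert space of series $u=\sum u_jz^j$ with $u_j\in\R^2$ and $\sum|u_j|^2<\infty$. Loops in $G$ preserve the symplectic form
$$
\Omega(u,v)=\frac1{2\pi i}\oint_{|z|=1}u^TJv\,dz .
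$$
The subspaces $\cH_+$ (powers $j\ge0$) and $\cH_-$ (powers $j<0$) are Lagrangian. Put
$$
\cL'(x)=X(x)\cH_-,\qquad \cL''(y)=Y(y)\cH_+,\qquad \cK(x,y)=\cL'(x)\cap\cL''(y).
$$
By (\ref{birk}), $\cK$ consists of the vectors
\begin{equation}\label{K}
v=Yg_+^{-1}\binom{0}{\pi(z)}=Xg_-\binom{0}{z^{-k}\pi(z)},\qquad \pi\in\R[z],\ \deg\pi<k .
\end{equation}
Hence $\dim\cK=k$, and the elements of $\cK$ are holomorphic on $\C^*$.

Let $\Sigma$ and $\Sigma^*$ be the singular sets of (a) and (b). The singular set of (c) is $\mathcal S$, because uniqueness forces the normalized factors to be twisted. Twisted loops preserve the two spaces of vectors whose components have parities (even, odd) and (odd, even). The maps $u\mapsto\lambda^{-1}Du$ identify the corresponding parts of $\cK$ for (c) with the spaces $\cK$ for (a) and (b). Therefore
$$
\mathcal S=\Sigma\cup\Sigma^* .
$$

\subs{2.2} At a regular point of a pair there is a unique loop
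$$
F=XL_-=YL_+,\qquad L_\pm\in\Lambda^\pm G,\qquad F|_{z=1}=\mathbf 1 .
$$
The loop $F^{-1}F_x$ is holomorphic at $0$, has at most a simple pole at $\infty$, and vanishes at $1$. The same holds for $F^{-1}F_y$ with $0$ and $\infty$ interchanged. Since $g^{-1}J=Jg^T$ on $G$, we obtain
\begin{equation}\label{frame}
F^{-1}dF=-J(\alpha\hat P\,dx+\beta\hat S\,dy),\qquad \alpha=z-1,\quad\beta=1-z^{-1},
\end{equation}
with $\hat P=L_-(\infty)^TPL_-(\infty)$ and $\hat S=L_+(0)^TSL_+(0)$. Define
\begin{equation}\label{sym}
\varphi=-\frac2H\,\partial_zF\big|_{z=1},\qquad\text{so that}\qquad d\varphi=\frac2HJ(\hat P\,dx+\hat S\,dy).
\end{equation}
The integrability condition of (\ref{frame}) is
\begin{equation}\label{pde}
\varphi_{xy}=-\frac H2[\varphi_x,\varphi_y].
\end{equation}

For the pair (a), off $\mathcal S$, we have $F=D\Psi D^{-1}(\Psi|_{\lambda=1})^{-1}$. Consequently
$$
2\,\partial_zF\big|_{z=1}=\big(\Psi_\lambda\Psi^{-1}+\tfrac12\mathrm{Ad}(\Psi)\mathbf k'\big)\big|_{\lambda=1}-\tfrac12\mathbf k' .
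$$
Thus $\varphi$ is, up to a translation, the CMC surface given by the Sym formula \cite[Proposition 5.1]{DIT}. It is defined and smooth on the whole complement of $\Sigma$.

The matrices $\hat P$ and $\hat S$ of (a) are proportional if and only if the $(2,2)$-entry of $L_-(\infty)L_+(0)^{-1}$ vanishes. This is exactly the obstruction to making $L_-(\infty)$ upper and $L_+(0)$ lower triangular by a common right factor, that is, to (\ref{split}). So $\Sigma^*\setminus\Sigma$ is the set where $\varphi$ is not immersed. These are the finite singularities studied in \cite{BS2}.

\section{Singularity free potentials}

In this section the domain need not be a rectangle. As in \cite{DIT}, a $1$-form is {\it Lorentz holomorphic} if it is locally of the form $h(x)dx$, and {\it Lorentz anti-holomorphic} if it is locally of the form $h(y)dy$.

\begin{Theorem}[Singularity free potentials]\label{free}
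Let $M$ be a simply connected Lorentz surface, $o\in M$, and let $\psi:M\to S^2_1$ be harmonic with $\psi(o)=\mathbf k'$. There is a unique pair of smooth off-diagonal $1$-forms $\eta'$, $\eta''$ on $M$, Lorentz holomorphic and anti-holomorphic respectively, with the following property. For the potentials
\begin{equation}\label{unitary}
\xi'=\lambda\eta'-\lambda^{-1}\eta'^{\,T},\qquad \xi''=\lambda^{-1}\eta''-\lambda\eta''^{\,T},
\end{equation}
integrated with $\Psi'(o)=\Psi''(o)=\mathbf 1$, the splitting {\rm(\ref{split})} exists at every point of $M$ and produces $\psi$.
\end{Theorem}

\begin{proof}
We use the Iwasawa decomposition of \cite{PS,DPW}. Every smooth twisted loop $S^1\to\mathrm{SL}(2;\C)$ is uniquely a product $ub$ of twisted loops, where $u$ is unitary and $b$ extends holomorphically to the unit disc with $b(0)$ positive diagonal. The factors depend smoothly on the loop. By uniqueness, they have real Fourier coefficients if the loop does.

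Let $\Psi$ be an extended framing of $\psi$ with $\Psi(o)=\mathbf 1$, and decompose it as $\Psi=\Psi''b_+$. Then
$$
(\Psi'')^{-1}d\Psi''=b_+(\Psi^{-1}d\Psi)b_+^{-1}-db_+\,b_+^{-1}.
$$
The $dx$-part contains only powers $\lambda^j$ with $j\ge0$, and the $dy$-part only powers with $j\ge-1$. The left hand side is skew-Hermitian on $S^1$ and has real coefficients. So the coefficient of $\lambda^{-j}$ is minus the transpose of that of $\lambda^j$, and the diagonal constant term vanishes. Hence the $dx$-part is zero, $\Psi''$ is locally independent of $x$, and $\xi''=(\Psi'')^{-1}d\Psi''$ has the form (\ref{unitary}). In particular $\Psi''$ and $b_+$ extend holomorphically to $\C^*$.

Replacing $\lambda$ by $\lambda^{-1}$, we obtain $\Psi=\Psi'b_-$ and $\xi'$ in the same way. This is (\ref{split}) on all of $M$.

Conversely, potentials of the form (\ref{unitary}) give unitary $\Psi'$ and $\Psi''$. The normalized extended framings of $\psi$ differ only by positive diagonal right factors. Hence $\Psi'$ and $\Psi''$ must be the unitary factors found above.
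\end{proof}

\section{The singular set}

\subs{4.1} We call a function on a rectangle {\it monotone} if it is nondecreasing in $x$ and in $y$.

\begin{Theorem}[Structure of the singular set]\label{structure}
Let $p$ be a point of multiplicity $k\geq1$ of a causal pair.
\begin{enumerate}
\item[\rm(1)] On an open rectangle $U\ni p$ there are continuous monotone functions $\mu_1\ge\dots\ge\mu_k$, all vanishing at $p$, such that
$$k(q)=\#\{j\mid\mu_j(q)=0\},\qquad q\in U.$$
\end{enumerate}
For the pair {\rm(a)} of arbitrary smooth regular potentials we have in addition:
\begin{enumerate}
\item[\rm(2)] If $Q$ vanishes on no interval, then $\Sigma$ meets each line $y=\mathrm{const}$ in a discrete set. In particular $\Sigma$ has measure zero. The analogous statement holds for $R$.
\item[\rm(3)] If neither $Q$ nor $R$ vanishes on an interval, then near $p$ the set $\Sigma$ is the union of $k$ graphs of continuous strictly decreasing functions. They pass through $p$, and no two of them share an arc.
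\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $p=(x_0,y_0)$. Multiplying $X$ and $Y$ on the left by the same loop, we may assume by (\ref{birk}) that $\cL'(x_0)=\cH_-$ and $\cL''(y_0)=\diag(z^k,z^{-k})\cH_+$.

The space $\cH$ is the $\Omega$-orthogonal sum of the planes spanned by $z^je_1$ and $z^{-1-j}e_2$, $j\in\mathbb Z$. Each of our two Lagrangians selects one coordinate axis in every plane. They select the same axis exactly when $0\le j<k$. The closed span $\mathcal E$ of the vectors $z^je_1+z^{-1-j}e_2$ is a Lagrangian complement to both.

Near $p$, therefore, $\cL'(x)$ and $\cL''(y)$ are the graphs of smooth families of operators $A'(x),A''(y):\cH_-\to\mathcal E$. Define a self-adjoint operator $M(x,y)$ on $\cH_-$ by
$$
\langle Me,e\rangle=\Omega\big(e,(A'(x)-A''(y))e\big).
$$
Then $e\mapsto e+A'e$ maps $\ker M$ isomorphically onto $\cK$. The operator $M(p)$ is diagonal, with $k$ entries $0$ and all other entries $\pm1$.

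Write $v=e+A'(x)e=Xu$ with $u\in\cH_-$. Since $\mathcal E$ and $\cH_-$ are Lagrangian,
\begin{equation}\label{Mx}
\langle M_xe,e\rangle=\Omega(v,v_x)=\Omega(u,X^{-1}X_xu)=u_{-1}^TPu_{-1}\ge0 .
\end{equation}
Similarly, if $e+A''(y)e=Y\tilde u$, then
\begin{equation}\label{My}
\langle M_ye,e\rangle=\tilde u_0^TS\tilde u_0\ge0 .
\end{equation}
Near $p$, the spectrum of $M$ in $(-\frac12,\frac12)$ consists of $k$ eigenvalues $\mu_1\geq\dots\geq\mu_k$. They are continuous, and they are monotone by first order perturbation theory. This proves (1).

For the remaining statements we need the following claim. {\it Let $\Gamma\subset U$ be an arc along which $x$ and $-y$ are nondecreasing and the multiplicity is a constant $l\geq1$. If $\Gamma$ is a null segment, or if $l\ge2$, then $\cK$ is constant along $\Gamma$.}

Parametrized by $x-y$, the arc is Lipschitz, and so is the orthogonal projection onto $\ker M$. Differentiating $Me=0$ along a Lipschitz section $e$ of $\ker M$ gives, almost everywhere,
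$$
\dot x\langle M_xe,e\rangle+\dot y\langle M_ye,e\rangle=0\qquad\text{for all }e\in\ker M .
$$
Both terms vanish separately. On a null segment this is clear. If $l\ge2$, then by (\ref{K}), (\ref{Mx}) and (\ref{My}), the first term depends only on the coefficient of $z^{l-1}$ in $\pi$, the second only on $\pi(0)$, and these are independent.

As $M_x,M_y\ge0$, it follows that $\dot xM_xe=\dot yM_ye=0$. Hence $M\dot e=0$, so $\ker M$ is constant. For a fixed $e\in\ker M$, the derivative of $e+A'(x)e$ is $\dot xA'_xe=0$. The claim is proved.

Next, suppose that a fixed $v\ne0$ lies in $\cL'(x)$ for all $x$ in an interval. Under the identification in 2.1, $u=(\Psi')^{-1}v$ contains only negative powers of $\lambda$ and satisfies $du=-\xi'u$. Let $u_{-n}$ be its highest coefficient that is not identically zero on the interval. Comparing coefficients of $\lambda^{1-n}$ gives $\xi_1'u_{-n}=0$. Thus $\det\xi'_1=HQ/2$ vanishes on a subinterval. In the same way, a fixed nonzero vector in $\cL''(y)$ forces $R$ to vanish on a subinterval.

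(2) If $\mu_j$ has two zeros on a line $y=\mathrm{const}$, it vanishes between them. The multiplicity is upper semicontinuous, so it is constant on a subsegment. By the claim, $Q$ vanishes on an interval. This is a contradiction.

(3) By the proof of (2), each $\mu_j$ has at most one zero on each null line in $U$. Since $\mu_j$ is continuous and monotone, its zero set near $p$ is a continuous strictly decreasing graph. A common arc of two graphs would contain a subarc of constant multiplicity $l\ge2$. The claim excludes this.
\end{proof}

The same proof applies to $\Sigma^*$ on any rectangle where $Q$ and $R$ do not change sign, after reversing $x$ or $y$ if necessary.

\subs{4.2} Let $t$ denote the time coordinate of $\varphi$. A {\it causal curve} is a piecewise smooth curve along which $x$ and $y$ are nondecreasing. For a causal pair, (\ref{sym}) gives $H\,dt=\tr\hat P\,dx+\tr\hat S\,dy$. So $t$ is nondecreasing along causal curves in the regular set.

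\begin{Lemma}\label{compact}
Let $q_0$ be a regular point of a causal pair. Suppose that each $q_j$ is joined to $q_0$ by a causal curve in the regular set, traversed in either direction. If $t(q_j)$ is bounded and $q_j\to q\in I'\times I''$, then $q$ is regular.
\end{Lemma}

\begin{proof}
By (\ref{frame}) and Gronwall's inequality,
$$
\|F(q_j;z)\|\le\|F(q_0;z)\|\exp\big(H(|\alpha|+|\beta|)\,|t(q_j)-t(q_0)|\big).
$$
By Montel's theorem, a subsequence of $F(q_j)$ converges locally uniformly on $\C^*$. Then $X^{-1}F$ and $Y^{-1}F$ converge to elements of $\Lambda^-G$ and $\Lambda^+G$ respectively. Hence $q$ is regular.
\end{proof}

In the notation of Theorem \ref{structure}, put $\mu_0=+\infty$ and $\mu_{k+1}=-\infty$. The regular part of $U$ is the union of the sets
$$U_n=\{q\in U\mid\mu_n(q)>0>\mu_{n+1}(q)\},\qquad 0\le n\le k.$$

\begin{Theorem}[Blow-up in all cells]\label{blowup}
Let $p$ be a point of multiplicity $k\ge1$ of a causal pair.
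\begin{enumerate}
\item[\rm(1)] Along every causal curve in the regular set, $t\to+\infty$ if the curve ends at $p$, and $t\to-\infty$ if it begins at $p$.
\item[\rm(2)] As $q\to p$, we have $t(q)\to+\infty$ in $U_0$ and $t(q)\to-\infty$ in $U_k$.
\item[\rm(3)] If $0<n<k$ and $p\in\overline{U_n}$, then $t$ takes every real value in each neighbourhood of $p$.
\end{enumerate}
In particular, $\varphi$ is unbounded near every boundary point of the regular set. For the pair {\rm(a)} with $Q$ and $R$ vanishing on no interval, $|t(q)|\to\infty$ as $q\to p$ if and only if $k=1$.
\end{Theorem}

\begin{proof}
(1) follows from Lemma \ref{compact} and the monotonicity of $t$.

(2) Suppose that $q_j\to p$ in $U_0$ and $t(q_j)\le C$. For small $\varepsilon>0$ and large $j$, the segment from $p-(\varepsilon,\varepsilon)$ to $q_j$ is causal. It lies in $U_0$, since $\mu_1$ is monotone. Hence $t(p-(\varepsilon,\varepsilon))\le C$ for all small $\varepsilon$, contrary to (1). The case of $U_k$ is symmetric.

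(3) Let $q\in U_n$ differ from $p$ by at most $\varepsilon$ in each coordinate. Then $\mu_{n+1}\ge0$ at $q+(\varepsilon,\varepsilon)$, and $\mu_n\le0$ at $q-(\varepsilon,\varepsilon)$. The segment between these two points meets $U_n$ in an interval with singular ends. By (1), $t$ runs from $-\infty$ to $+\infty$ on this interval.

For the last assertion, note that $p\in\overline{U_1}$ when $k\ge2$, by Theorem \ref{structure}(3).
\end{proof}

\begin{Remark}
By (\ref{K}) and 2.1, the cell $\mathcal P^j_L$ of \cite{BS2} corresponds to $k=|\lfloor j/2\rfloor|$. The blow-up for $j=-1,2$ was proved there. For regular potentials, Theorem \ref{blowup} shows that the limit is also infinite for $j=3$ and for $j=-2$. In the latter case the arXiv version of \cite{BS2} allows a finite limit. In (3) we make no claim about the spatial coordinates of $\varphi$.
\end{Remark}

\begin{Corollary}\label{diamond}
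If a causal curve from $q_0$ to $q_1$ consists of regular points of a causal pair, then so does the rectangle with opposite corners $q_0$ and $q_1$.
\end{Corollary}

\begin{proof}
Call the given curve $\gamma_0$. Any point of the rectangle lies on a causal curve $\gamma_1$ from $q_0$ to $q_1$. The curves $\gamma_s=(1-s)\gamma_0+s\gamma_1$ are causal. The set of $s$ for which $\gamma_s$ is regular is open. It is closed by Lemma \ref{compact}, because $t(q_0)\le t\le t(q_1)$ on each regular $\gamma_s$.
\end{proof}

In particular, there is no singular point if $I'=I''$ and $X(s)=Y(s)$ for all $s$. So the solution of the geometric Cauchy problem for a timelike curve \cite{BS1} extends smoothly to the whole square, if non-immersed points are allowed.

\section{Global Weierstra{\ss} type representation}

\subs{5.1} We call a pair {\it normalized} if
\begin{equation}\label{norm}
X^{-1}X_x=-\alpha JP,\qquad Y^{-1}Y_y=-\beta JS,\qquad X(0)=Y(0)=\mathbf 1 .
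\end{equation}
Then $X\in\Lambda^+G$ and $Y\in\Lambda^-G$. The pairs of normalized potentials take this form after $X$ and $Y$ are multiplied on the right by the inverses of their values at $z=1$. This changes $P$ and $S$ by congruences in $G$, and leaves $\cK$, $F$ and $\varphi$ unchanged.

On the axes, $F$ equals $X$ and $Y$. Hence
$$
\varphi(x,0)=\frac2H\int_0^xJP,\qquad \varphi(0,y)=\frac2H\int_0^yJS .
$$
For (a), the data are thus two null curves through the origin, and $\varphi$ solves the Goursat problem for (\ref{pde}). Conversely, suppose that this problem has a smooth solution on a rectangle containing the origin. Integrating (\ref{frame}) gives $F\in X\Lambda^-G\cap Y\Lambda^+G$, so the rectangle is regular.

Let $C(x,y)$ be the constant Laurent coefficient of $X(x)^{-1}Y(y)J$.

\begin{Proposition}[Integral equation for the singular set]\label{kernel}
For a normalized pair, $k(x_1,y_1)$ is the dimension of the space of solutions $(\rho,\sigma)$ of
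\begin{equation}\label{int}
\rho(x)=\int_0^{y_1}C(x,y)S(y)\sigma(y)\,dy,\qquad
\sigma(y)=\int_0^{x_1}C(x,y)^TP(x)\rho(x)\,dx .
\end{equation}
Suppose that the pair is causal. If $x_1y_1\le0$, then $k(x_1,y_1)=0$. If $x_1y_1>0$, then $k(x_1,y_1)$ is the multiplicity of $1$ as a singular value of the integral operator $\mathcal C_{x_1,y_1}$ whose kernel is $P(x)^{1/2}C(x,y)S(y)^{1/2}$, restricted to the rectangle with corners $(0,0)$ and $(x_1,y_1)$.
\end{Proposition}

\begin{proof}
Let $v=a+b$ be holomorphic on $\C^*$, with $a\in\cH_+$ and $b\in\cH_-$. Put
$$
\rho(x)=(X^{-1}v)_{-1}=(X^{-1}b)_{-1},\qquad \sigma(y)=(Y^{-1}v)_0=(Y^{-1}a)_0 .
$$
The function $u=X^{-1}v$ satisfies $u_x=\alpha JPu$. Its $\cH_+$-part $u^+$ therefore satisfies $u^+_x=\alpha JPu^++JP\rho$, that is, $(Xu^+)_x=XJP\rho$. Similarly, the $\cH_-$-part $\tilde u^-$ of $Y^{-1}v$ satisfies $(Y\tilde u^-)_y=-z^{-1}YJS\sigma$. Hence $v\in\cK(x_1,y_1)$ if and only if
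\begin{equation}\label{ab}
a=-\int_0^{x_1}XJP\rho\,dx,\qquad b=\int_0^{y_1}z^{-1}YJS\sigma\,dy .
\end{equation}
Inserting (\ref{ab}) into the definitions of $\rho$ and $\sigma$ gives (\ref{int}). Conversely, a solution of (\ref{int}) defines an element of $\cK(x_1,y_1)$ by (\ref{ab}). These two maps are inverse to each other.

Since $X$ and $Y$ preserve $\Omega$, (\ref{ab}) also gives
\begin{equation}\label{energy}
-\Omega(a,b)=\int_0^{x_1}\rho^TP\rho\,dx=\int_0^{y_1}\sigma^TS\sigma\,dy .
\end{equation}
If the pair is causal and $x_1y_1\le0$, both integrals must vanish, and so $v=0$. The last statement is (\ref{int}) written for $P^{1/2}\rho$ and $S^{1/2}\sigma$.
\end{proof}

The singular values of $\mathcal C_{x,y}$ are continuous and nondecreasing in $|x|$ and $|y|$. Up to orthogonal factors, the kernel is unaffected by the normalization at $z=1$. For normalized potentials and the pair (a), it is the scalar function
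\begin{equation}\label{scalar}
\tfrac H2\sqrt{f(x)g(y)}\ \times\ \text{the constant term of }\big(\Psi'(x)^{-1}\Psi''(y)\big)_{22}.
\end{equation}

\subs{5.2} From now on the pair is normalized and causal. Let $\mathbb H$ be the upper half plane. Let $\cN$ be the set of {\it Nevanlinna functions}, that is, holomorphic maps from $\mathbb H$ to its closure $\overline{\mathbb H}\subset\C P^1$. We extend them by $m(\bar z)=\overline{m(z)}$. Matrices act by M\"obius transformations, and we write $[w]=w_1/w_2$.

Let $w$ be holomorphic on $\C\setminus\R$, with $w(\bar z)=\overline{w(z)}$ and $[w]\in\cN$. By the Herglotz representation, the kernel
$$
N_w(z,\zeta)=\frac{w(\zeta)^*Jw(z)}{z-\bar\zeta}
$$
is positive semidefinite. For $\chi=X^{-1}w$ and $\tilde\chi=Y^{-1}w$, differentiation gives Green's formulas
\begin{equation}\label{green}
N_w-N_{\chi(x)}=\int_0^x\chi(\zeta)^*P\chi(z),\qquad
N_w-N_{\tilde\chi(y)}=\int_0^y\frac{\tilde\chi(\zeta)^*S\tilde\chi(z)}{\bar\zeta z}.
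\end{equation}
They show that, for $x,y\ge0$, the sets
$$
\cW'(x)=X(x)\cdot\cN,\qquad \cW''(y)=Y(y)\cdot\cN
$$
are decreasing families of subsets of $\cN$.

\begin{Lemma}\label{key}
Let $x_1,y_1>0$ and $0\ne v\in\cK(x_1,y_1)$. If $m\in\cW'(x_1)\cap\cW''(y_1)$, then $m=[v]$.
\end{Lemma}

\begin{proof}
Conjugating the pair by a rotation, we may assume that $m(is)$ does not tend to $\infty$, either as $s\to\infty$ or as $s\to0$. Then
$$
m(z)=c+\int_\R\Big(\frac1{r-z}-\frac r{1+r^2}\Big)d\nu(r),
$$
where $\nu$ is a positive measure with $\nu(\{0\})=0$. For $w=(m,1)^T$, the kernel $N_w$ is the Gram kernel of the functions $1/(r-z)$ in $L^2(\nu)$.

Let $v=a+b$, $\rho$ and $\sigma$ be as in the preceding proof, and let $E$ be the common value in (\ref{energy}). Since $m\in\cW'(x_1)$, the kernel $N_{\chi(x_1)}$ is positive semidefinite. By (\ref{green}), the assignment
$$
\frac1{r-z}\longmapsto\int_0^{x_1}\rho^TP\chi(x;z)\,dx\qquad(z\notin\R)
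$$
therefore extends to a functional on $L^2(\nu)$ of norm at most $\sqrt E$. By (\ref{ab}), the right hand side equals $-a^TJw=a_1-ma_2$. Hence
$$
ma_2-a_1=\int\frac{h(r)}{r-z}\,d\nu(r),\qquad \int|h|^2d\nu\le E,
$$
for some $h\in L^2(\nu)$. The functions $a_1,a_2$ are entire and real on $\R$. Stieltjes inversion gives $h=a_2$ $\nu$-almost everywhere.

The same argument applies to $\int_0^{y_1}z^{-1}\sigma^TS\tilde\chi\,dy=mb_2-b_1$. Here $b$ is holomorphic away from $0$, and $\nu(\{0\})=0$. We obtain
\begin{equation}\label{cauchy}
ma_2-a_1=\int\frac{a_2(r)\,d\nu}{r-z},\qquad mb_2-b_1=\int\frac{b_2(r)\,d\nu}{r-z},
\end{equation}
with $\int a_2^2\,d\nu\le E$ and $\int b_2^2\,d\nu\le E$. It follows that
$$
a^TJb=b_2(ma_2-a_1)-a_2(mb_2-b_1)=\int\frac{b_2(z)a_2(r)-a_2(z)b_2(r)}{r-z}\,d\nu(r).
$$
The integrand has no singularity at $z=r$. For $|z|=1$ it is bounded locally uniformly in $r\ne0$. Near $r=0$ and $r=\infty$ it is $O\big((|a_2(r)|+|b_2(r)|)/(1+|r|)\big)$. So we may integrate over $|z|=1$ under the integral sign.

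Recall that $a_2$ is entire, and that $b_2$ is holomorphic on $\C^*\cup\{\infty\}$ and vanishes at $\infty$. By Cauchy's formula, $\frac1{2\pi i}\oint dz$ of the integrand equals $a_2(r)b_2(r)$, both for $0<|r|<1$ and for $|r|>1$. By continuity this holds for $|r|=1$ too. Thus
$$
\int a_2b_2\,d\nu=\Omega(a,b)=-E,\qquad\text{and so}\qquad\int(a_2+b_2)^2d\nu\le E+E-2E=0 .
$$
Adding the two equations (\ref{cauchy}) now gives $mv_2-v_1=0$.
\end{proof}

\begin{Theorem}[Finite rectangles]\label{finite}
For a normalized causal pair and $x,y>0$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] the rectangle $[0,x]\times[0,y]$ contains no singular point;
\item[\rm(2)] $\|\mathcal C_{x,y}\|<1$;
\item[\rm(3)] $\cW'(x)\cap\cW''(y)$ has more than one element.
\end{enumerate}
\end{Theorem}

\begin{proof}
The norm of $\mathcal C$ is continuous, monotone and zero on the axes. So (1) and (2) are equivalent by Proposition \ref{kernel}.

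Assume (1). Integrating (\ref{frame}) along a vertical segment shows that $X(x)^{-1}F(x,y)$ solves a system of the form (\ref{norm}) with $\hat S\ge0$. Hence it maps $\cN$ into $\cN$. The same holds for $Y(y)^{-1}F(x,y)$. Thus $F(x,y)\cdot\cN\subset\cW'(x)\cap\cW''(y)$, which gives (3).

If the rectangle contains a singular point $(x_1,y_1)$, then $\cW'(x_1)\cap\cW''(y_1)$ has at most one element, by Lemma \ref{key}. Hence (3) fails.
\end{proof}

\subs{5.3} We call the data {\it future complete} if $P$ and $S$ vanish nowhere and
$$
\int_0^{\sup I'}\tr P\,dx=\int_0^{\sup I''}\tr S\,dy=\infty .
$$
In other words, the time coordinate tends to $+\infty$ along both curves. This holds for the null curves of any properly immersed surface.

We recall de Branges' theorem (\cite{dB}, \cite[Chapters 3 and 5]{Re}). If $P\geq0$ and $\int\tr P=\infty$, then for each $z\in\mathbb H$ the discs $X(x;z)\cdot\overline{\mathbb H}$ shrink to a point $m'(z)$. The {\it Weyl function} $m'$ belongs to every $\cW'(x)$, and it determines $P\,dx$ up to reparametrization. Since $\beta$ is an automorphism of $\mathbb H$, the same applies to $Y$, whose Weyl function we denote by $m''(z)$.

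\begin{Lemma}\label{straight}
Let the data be future complete and $x_1\geq0$. Suppose that $n=X(x_1)^{-1}\cdot m'$ extends meromorphically to a neighbourhood of $\infty$, with real values on $\R$. Then $n=[u]$ for a constant real vector $u\neq0$, and $P(x)u=0$ for all $x\ge x_1$. The same holds for $Y$, $m''$ and $S$, with $z=0$ in place of $z=\infty$.
\end{Lemma}

\begin{proof}
Write $n=[u(z)]$, where $u$ is real, holomorphic at $\infty$, and $u(\infty)\ne0$. Put $u(x;z)=X(x)^{-1}X(x_1)u(z)$. By (\ref{green}),
\begin{equation}\label{L2}
\int_{x_1}^xu^*Pu\,dx\le N_u(z,z)=O(|z|^{-2}).
\end{equation}
By continuity this holds for all large $z$, including real ones. So $u(x;z)=u(z)+\alpha\int_{x_1}^xJPu$ is bounded near $z=\infty$, and hence holomorphic there. Write $u=c(x)+d(x)z^{-1}+\cdots$. The equation $u_x=\alpha JPu$ gives
$$
Pc=0,\qquad c_x=JPd,\qquad c(x_1)\ne0 .
$$

On an interval where $c\ne0$, we have $P=\kappa\,ss^T$ with $\kappa=\tr P>0$ and a unit vector $s\perp c$. Both $c$ and $c_x$ are multiples of $Js$, so $s$ is constant on the interval. Then $s^Tu$ is independent of $x$, and $c_x=\kappa\,(s^Td)Js$ with $s^Td$ constant.

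Suppose that $c$ has a first zero $x_2>x_1$. Then $s^Td\ne0$, so the zero is simple. Hence $s$ is unchanged just beyond $x_2$, and from there on $c$ moves away from $0$ along the same line. In either case $s$ is constant for all $x\ge x_1$.

Now $\int\kappa=\infty$ and (\ref{L2}) force $s^Tu\equiv0$. This is the assertion. For $Y$, use $\beta$ as the spectral parameter.
\end{proof}

\begin{Theorem}[Global Weierstra{\ss} type representation]\label{main}
For a normalized causal pair with future complete data, the quadrant $\{x\ge0,\ y\ge0\}$ contains no singular point if and only if
$$
m'=m'' .
$$
\end{Theorem}

\begin{proof}
If the quadrant is regular, then by Theorem \ref{finite} the discs $X(x;z)\cdot\overline{\mathbb H}$ and $Y(y;z)\cdot\overline{\mathbb H}$ meet for all $x,y\geq0$. They shrink to $m'(z)$ and $m''(z)$, so these points coincide.

Conversely, let $m'=m''=m$, and suppose that $0\ne v\in\cK(x_1,y_1)$ with $x_1,y_1>0$. By Lemma \ref{key}, $m=[v]$. Since $X(x_1)^{-1}v\in\cH_-$, the function $X(x_1)^{-1}\cdot m$ is meromorphic at $\infty$. By Lemma \ref{straight}, it is a constant.

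As $X(x_1)$ is entire, $m$ is therefore meromorphic at $z=0$. Applying Lemma \ref{straight} to $Y$ at $y=0$, we find that $m=[u]$ is constant and $Su=0$ for all $y\ge0$. Applying it to $X$ at $x=0$, we find that $Pu=0$ for all $x\ge0$.

Thus $JP$ and $JS$ are multiples of one fixed matrix, and $X$ commutes with $Y$. Then $X^{-1}Y=YX^{-1}\in\Lambda^-G\cdot\Lambda^+G$, so $(x_1,y_1)$ is regular. This is a contradiction.
\end{proof}

The past quadrant is treated by applying the theorem to $(\mathbf k'X(-x)\mathbf k',\ \mathbf k'Y(-y)\mathbf k')$, which is again a normalized causal pair. We write $m'_\pm$, $m''_\pm$ for the future and past Weyl functions. A curve is {\it complete} if it is complete in both directions.

\begin{Corollary}\label{entire}
Let two complete regular future directed null curves through the origin be given. They are the axes $\varphi(x,0)$, $\varphi(0,y)$ of a smooth solution of {\rm(\ref{pde})} on all of $I'\times I''$ if and only if
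$$m'_+=m''_+\qquad\text{and}\qquad m'_-=m''_-.$$
For given $H$, such a solution is determined by the single curve $\varphi(x,0)$, up to a reparametrization of $y$.
\end{Corollary}

\begin{proof}
The quadrants $xy\le0$ are regular by Proposition \ref{kernel}, and Theorem \ref{main} applies to the other two. The curve $\varphi(x,0)$ determines $m''_\pm=m'_\pm$. By de Branges' theorem, these determine the second curve.
\end{proof}

\subs{5.4} For a smooth function $h>0$ on $[0,\infty)$, let $m_h(\zeta)$ be the Weyl function of the system $T^{-1}T_s=-\frac\zeta2J\diag(1/h,h)$, $T(0)=\mathbf 1$.

\begin{Theorem}[The sinh-Gordon equation]\label{sinh}
Let smooth data $\omega(x,0)$ and $\omega(0,y)$, $x,y\geq0$, agree at the origin, and define $f,g$ by {\rm(\ref{fg})}. The equation $\omega_{xy}=\sinh\omega$ has a smooth solution on $[0,\infty)^2$ with these data if and only if
$$
m_f(\lambda)=m_{1/g}(-1/\lambda)\qquad(\lambda\in\mathbb H).
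$$
Two smooth solutions on $[0,\infty)^2$, or on $\R^2$, which agree for $y=0$ are equal.
\end{Theorem}

\begin{proof}
Take normalized potentials with $H=1$ and $Q=R=\frac12$. By \cite[Theorems 4.3 and 5.2, Remark 5.4]{DIT}, the solution exists if $\mathcal S$ misses the quadrant. Conversely, the extended coordinate frame of a solution provides the splitting (\ref{split}) on the quadrant.

The pair (c) is causal, with $\det P=\det S=\frac14$. Normalization at $z=1$ preserves these determinants and the Weyl discs. Hence $\tr P,\tr S\ge1$ after normalization, and the data are future complete. The Weyl functions are $m_f(\lambda)$ and $m_{1/g}(-1/\lambda)$. So the criterion is Theorem \ref{main}.

The function $\omega(\cdot,0)$ determines $m_{1/g}$, and hence $S\,dy$ up to reparametrization. The condition $\det S=\frac14$ fixes the parameter. Thus $g$ is determined, and so is $\omega$. On $\R^2$, apply this to $\omega(-x,-y)$ as well.
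\end{proof}

Global solutions are plentiful. Applying Corollary \ref{diamond} to the pair (c) recovers the fact that arbitrary smooth Cauchy data on the line $x=y$ give a solution on $\R^2$.

\begin{Remark}
Corollary \ref{entire} reduces the question of which single null curves lie on a global surface to inverse spectral theory. The Hamiltonians belonging to $m'_\pm$, regarded as functions of $\beta$, must fit together to a smooth Hamiltonian of rank one. We do not express this condition directly in terms of the curve. By Lemma \ref{straight}, it fails whenever $m'_+$ is nonconstant and extends meromorphically across $z=0$ with real values.
\end{Remark}

\section{Examples}

\begin{Example}[Pseudosphere]
Take the normalized pair with $P=\diag(0,1)$ and $S=\diag(1,0)$. Then
$$
X=\begin{pmatrix}1&\alpha x\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&0\\-\beta y&1\end{pmatrix},\qquad m'=\infty,\quad m''=0 .
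$$
The kernel of $\mathcal C_{x,y}$ has a single nonzero entry, equal to $1$. Its only nonzero singular value is $\sqrt{xy}$, so the singular set is the hyperbola $xy=1$.
\end{Example}

\begin{Example}[Constant Goursat data]
Let $H=1$, $Q=R=\frac12$ and $f=g=\gamma$, a positive constant. Then $m_f=i\gamma$ and $m_{1/g}=i/\gamma$. By Theorem \ref{sinh}, the solution is global only for $\gamma=1$, which gives the circular cylinder. In this case (\ref{scalar}) is the Bessel kernel $\frac12J_0(\sqrt{xy})$ of the unitary Hankel transform. All its truncations have norm less than $1$, in agreement with Theorem \ref{finite}.
\end{Example}

\begin{Example}[A singular set with interior]
Regular potentials with $Q=R=0$ and suitable initial values give the pair (a)
$$
X=\begin{pmatrix}1&zx\\0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}z^2&0\\0&z^{-2}\end{pmatrix}\begin{pmatrix}1&0\\ y/z&1\end{pmatrix}.
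$$
The vector $(0,z^{-2})^T$ lies in $\cK(x,y)$ for all $(x,y)$. Now change $Q$ and $R$ smoothly, so that they vanish exactly on $[-1,1]$. Then $\Sigma$ contains $[-1,1]^2$. By Theorem \ref{structure}, it has measure zero outside this square. Hence the hypothesis in Theorem \ref{structure}(2) cannot be dropped, even when the regular set is not empty.
\end{Example}

\end{document}
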